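\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{ths}{Theorem}[section]
\newtheorem{lem}[ths]{Lemma}
\newtheorem*{NNths}{Theorem}
\newtheorem*{NNprop}{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[ths]{Definition}
\newtheorem{Example}[ths]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qh}{\mathcal{Q}^{hyp}}
\newcommand{\CP}{\mathbb{CP}^1}

\title[Configurations of saddle connections: a short proof]
{Configurations of saddle connections on the sphere and in hyperelliptic
strata: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissy determined the configurations of \^homologous saddle connections on
$\CP$ and in the hyperelliptic components of strata of quadratic
differentials. He also proved that, from genus five on, each configuration of
a hyperelliptic component occurs in the other component of the stratum.

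We give short proofs of these three theorems, which do not use the
Masur--Zorich classification of configurations. The hyperelliptic
configurations fall into three families, and one passes to the other component
by regluing three or four saddle connections. We also show that genus five is
the optimal bound.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quadratic differential with at most simple poles endows a Riemann surface
with a flat metric whose cone angles are multiples of $\pi$. When a saddle
connection of this metric is shrunk inside a stratum, others may have to shrink
with it. They are said to be \emph{\^homologous} to it, and the way in which a
maximal family of them cuts the surface is called a \emph{configuration}.
Configurations index the principal boundary of a stratum and enter the
computation of Siegel--Veech constants \cite{AEZ,Go}.

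For Abelian differentials, Eskin, Masur and Zorich \cite{EMZ} found the
configurations of each connected component. For quadratic differentials, Masur
and Zorich \cite{MZ} found those of each stratum taken as a whole. Chen and
Chen \cite{CC} later interpreted both descriptions in terms of twisted
differentials. By work of Lanneau \cite{La1,La2}, a stratum of quadratic
differentials of genus $g\geq5$ is either connected or the union of a
hyperelliptic component and one other component. Boissy \cite{Bo} dealt with
these two components by establishing:
\begin{itemize}
\item the list of configurations on $\CP$ (Theorem \ref{th:sphere} below);
\item the list for hyperelliptic components (Theorem \ref{th:hyp});
\item that for $g\geq5$ every configuration of the stratum occurs in the
non-hyperelliptic component (Theorem \ref{th:nonhyp}).
\end{itemize}

We prove all three results again. In \cite{Bo}, the first one is extracted from
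the classification and realization theorems of \cite{MZ}, and the second is
given by four tables. The third rests on a formula for the genus, three
different surgeries, several special surfaces of low genus, and information on
the components of smaller Abelian and quadratic strata.

Our argument needs none of this. On the sphere, the Gauss--Bonnet formula
forces any two \^homologous saddle connections to bound a cylinder, and the list
follows. Each entry has a model in which every complementary region is made of
one cylinder. Lifting the models realizes the hyperelliptic configurations. On
a lifted model, one of the two substitutions
\[
(1234,\ 1234)\to(1234,\ 3412),\qquad (123,\ 123)\to(12312,\ 3)
\]
in the gluing pattern keeps the configuration and destroys the involution.
There is room for a substitution as soon as $g\geq5$. An appendix shows that the
third result is false for $g=4$. Besides period coordinates, we use only the
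three quoted statements of Masur--Zorich and Lanneau below.

Several ingredients come from earlier work. Lifting from the sphere, the parity
rule of Lemma \ref{lem:lift}, and the use of unequal lengths to exclude an
involution are all in \cite{Bo}. For two saddle connections, Lemma
\ref{lem:count} is essentially \cite[Theorem 1]{MZ}, which Apisa and Aygun
\cite{AA} have extended to $k$-differentials. Length criteria such as Lemma
\ref{lem:stable} appear in \cite{La2,Bo}. Describing one-cylinder surfaces by
words is the method of generalized permutations of \cite{La2,Zo}.

\subsection{Basic definitions}

A \emph{flat surface} $S$ is a closed connected Riemann surface with a
quadratic differential $q$ that has at most simple poles and is not the square
of an Abelian differential. A singularity of order $k\geq-1$ has cone angle
$(k+2)\pi$. On the sphere we sometimes mark regular points and count them as
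singularities of order $0$; a \emph{zero} always has positive order. The stratum
of surfaces with orders $k_1,\dots,k_r$ is written $\Q(k_1,\dots,k_r)$, and
exponents denote repetitions.

Let $\Sigma$ be the set of singularities, $\widehat S\to S$ the holonomy double
cover, and $\widehat\Sigma$ the preimage of $\Sigma$. The anti-invariant
cohomology $H^1_-(\widehat S,\widehat\Sigma;\mathbb C)$ gives local coordinates
on the stratum. If a saddle connection has lifts $\delta',\delta''$, then its
period is, up to sign, the linear form on this space defined by
$\frac12(\delta'-\delta'')$.

\subsection{\^Homologous saddle connections}

We call two saddle connections \emph{\^homologous} if their periods are
proportional linear forms. Equivalently, the ratio of their lengths is locally
constant in the stratum. Such saddle connections are parallel. This agrees with
the original definition, by the following statement
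\cite[Section 1.1 and Proposition 1]{MZ}, which we only apply to surfaces
without marked points.

\begin{NNths}[Masur, Zorich]
Two saddle connections have locally constant ratio of lengths if and only if
they are \^homologous in the sense of \cite{MZ}. The ratio is then
$\frac12$, $1$ or $2$.
\end{NNths}

A surface is \emph{generic} if any two parallel saddle connections on it are
\^homologous. Almost every surface is generic, since two non-proportional linear
forms have a real ratio only on a null set. On a generic surface, a maximal
collection of \^homologous saddle connections consists of all the saddle
connections in one direction. We always rotate this direction to be horizontal.

Let $\gamma$ be a collection of horizontal saddle connections. Its
\emph{pieces} are the components of $S\setminus\gamma$, each completed to a
compact surface with boundary. A boundary singularity of angle $(a+1)\pi$ has
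\emph{order} $a\geq0$. For a piece $F$, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\sum(\text{interior orders})+\sum(\text{boundary orders})=-2\chi(F).
\end{equation}

\begin{defs}
The \emph{configuration} of $\gamma$ records the following data for each piece:
its type (cylinder, other piece with trivial holonomy, or piece with nontrivial
holonomy); the cyclic sequence of elements of $\gamma$ along each boundary
circle; and the orders of its boundary and interior singularities. A
configuration \emph{occurs} in a connected component of a stratum if it is that
of a maximal \^homologous collection on a generic surface of the component.
\end{defs}

\begin{lem}\label{lem:count}
Let $\gamma$ consist of $n\geq1$ horizontal saddle connections, and suppose that
exactly $t$ of its pieces have trivial holonomy. Then the elements of $\gamma$
are pairwise \^homologous if and only if $t=n-1$.
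\end{lem}

\begin{proof}
Let $G\subset\widehat S$ be the preimage of $\gamma\cup\Sigma$. The
anti-invariant part of the exact sequence of the triple
$(\widehat S,G,\widehat\Sigma)$, with real coefficients, is
\[
0=H_2^-(\widehat S,\widehat\Sigma)\to H_2^-(\widehat S,G)\to
H_1^-(G,\widehat\Sigma)\to H_1^-(\widehat S,\widehat\Sigma).
\]
The first space vanishes because $\widehat S$ is connected. The second has
dimension $t$, because a piece has two preimages exactly when its holonomy is
trivial. The third has as a basis the $n$ chains $\delta'-\delta''$,
$\delta\in\gamma$. So the periods of the elements of $\gamma$, which are nonzero,
span a space of dimension $n-t$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $\gamma$ be a horizontal \^homologous collection on a surface $S$ without
marked points. Suppose that every other horizontal separatrix is more than
twice as long as each element of $\gamma$. Then, on all surfaces near $S$, the
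collection $\gamma$ is maximal and has the same configuration.
\end{lem}

\begin{proof}
Deform $S$ slightly, rotating it so that $\gamma$ stays horizontal. The
collection persists, with its pieces and its angles. Each of the other
horizontal separatrices begins with a segment that meets no further singularity
and is more than twice as long as each element of $\gamma$. This is an open
condition. By the bound on ratios, none of them becomes a saddle connection
\^homologous to the elements of $\gamma$.
\end{proof}

Thus the configuration of such a pair $(S,\gamma)$ occurs in the component of
$S$, even if $S$ is not generic. The lemma also applies to maximal collections
on generic surfaces, where the other separatrices are infinite. So we may
discard any null set of surfaces when listing configurations.

\section{Configurations for the Riemann sphere}\label{sec:sphere}

A saddle connection is an \emph{arc} if its endpoints are distinct, and a
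\emph{loop} otherwise.

\begin{Example}\label{ex:sphere}
In a stratum of genus zero without marked points, other than $\Q(-1^4)$,
consider the following configurations.
\begin{itemize}
\item[a)] One arc, whose endpoints have orders $(k,k')\neq(-1,-1)$. The only
piece is a disc with boundary orders $k+1$ and $k'+1$.
\item[b)] One loop at a zero of order $a_1+a_2$, with $a_1,a_2\geq1$. The pieces
are two discs with boundary orders $a_1$ and $a_2$.
\item[c)] Two loops at distinct zeros of orders $a_1$ and $a_2$. The pieces are
a cylinder between them and two discs with boundary orders $a_1$ and $a_2$.
\item[d)] A loop at a zero of order $a$, and an arc of half its length joining
two poles. The pieces are a cylinder between them and a disc with boundary
order $a$.
\end{itemize}
The remaining zeros are distributed among the discs in any way. By
\eqref{eq:GB}, the number of poles inside a disc is $2$ plus the sum of its
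boundary orders and of the orders of its interior zeros.
\end{Example}

In the next two lemmas, $X$ is a generic flat sphere, possibly with marked
points, and $\gamma$ is a maximal \^homologous collection on $X$. Cylinders are
allowed to contain marked points.

\begin{lem}\label{lem:pair}
Any two distinct elements of $\gamma$ are disjoint and are the two ends of a
cylinder.
\end{lem}

\begin{proof}
By Lemma \ref{lem:count}, the pair has a piece $F$ with trivial holonomy. There
is no pole inside $F$, so all the terms on the left of \eqref{eq:GB} are
nonnegative. As $X$ is a sphere, $F$ is planar, and its number $m$ of boundary
circles is at most the number of connected components of the union of the pair.
Hence $-2\chi(F)=2m-4\leq0$. It follows that $m=2$ and that all the orders in
\eqref{eq:GB} vanish.
\end{proof}

\begin{lem}\label{lem:three}
The collection $\gamma$ is one of the following:
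\begin{itemize}
\item[(i)] a single arc whose endpoints are not both poles;
\item[(ii)] a single loop with positive boundary order on both sides;
\item[(iii)] the two ends of a cylinder, together with one loop through each
marked point inside it. Each end is an arc joining two poles or a loop at a
zero.
\end{itemize}
\end{lem}

\begin{proof}
If no element of $\gamma$ borders a horizontal cylinder along a whole boundary
circle, then $\gamma$ has one element by Lemma \ref{lem:pair}, and (i) or (ii)
holds.

Otherwise, extend such a cylinder to a maximal one $C$, disregarding marked
points. The two boundary circles of $C$, and the closed leaves through its
marked points, are made of horizontal saddle connections. These belong to
$\gamma$, so they are disjoint, and each circle or leaf is made of only one of
them. The two ends are distinct because the core curve separates $X$.

An end that is an arc has angle $\pi$ at both endpoints, so it joins two poles.
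An end that is a loop is based at a zero, by maximality of $C$, so its outer
angle is at least $2\pi$. Any further element of $\gamma$ would lie beyond such
a loop. By Lemma \ref{lem:pair} it would bound a cylinder with the loop on the
outer side, which is impossible.
\end{proof}

All our examples are built from one kind of block. A \emph{fold} is a boundary
segment glued to itself by the half-turn about its midpoint. The midpoint
becomes a pole, and the two endpoints are identified.

\begin{defs}\label{def:model}
Let $r\in\{1,2\}$, let $a_1,\dots,a_r\geq0$ be integers, not all zero, and let
$T$ be a plane tree with at least one edge. The \emph{model disc} with these
data is obtained from a horizontal cylinder as follows.
\begin{itemize}
\item The upper circle consists of a \emph{free side} of length $1$ followed by
$a_1$ folds and, if $r=2$, a second free side of length $1$ followed by $a_2$
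folds.
\item The lower circle is glued to itself so as to run once around $T$.
\end{itemize}
We take all folds and all edges of $T$ longer than $4$. This is possible, since
there is at least one fold and the only constraint is that the two circles have
the same length.
\end{defs}

The boundary of a model disc consists of its free sides, and its boundary orders
are $a_1,\dots,a_r$. A vertex of $T$ of valence $k+2$ has order $k$. Every
horizontal separatrix other than the free sides is longer than $2$.

\begin{ths}[Boissy]\label{th:sphere}
In a stratum of genus zero without marked points, other than $\Q(-1^4)$, the
configurations that occur are exactly those of Example \ref{ex:sphere}.
\end{ths}

\begin{proof}
Cases (i) and (ii) of Lemma \ref{lem:three} give a) and b). Case (iii) gives c)
or d), since two ends that are arcs would put $X$ in $\Q(-1^4)$.

Conversely, for each disc of a configuration in the list, take a model disc with
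the prescribed boundary orders. Choose $T$ to have one vertex of valence $k+2$
for each prescribed interior zero of order $k$, and otherwise only leaves. Such
a tree is obtained by placing these vertices along a path and adding leaves; if
there is no zero, take a single edge. In a), glue the two free sides together.
In b), glue the two discs together. In c), insert a cylinder between them. In
d), attach a cylinder and fold its other end. Lemmas \ref{lem:count} and
\ref{lem:stable} apply to each of these surfaces.
\end{proof}

\section{Configurations for hyperelliptic connected components}\label{sec:hyp}

Fix integers $k_1,k_2\geq-1$, not both equal to $-1$, and put $s=k_1+k_2+4$. A
sphere $X\in\Q(k_1,k_2,-1^s)$ has two distinguished points $P_1,P_2$ of orders
$k_1,k_2$. We call its $s$ other singularities \emph{branch poles}. Let $S\to X$
be the double cover branched at the branch poles and at each $P_i$ for which
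$k_i$ is even. The singularities of $S$ are the preimages of $P_1$ and $P_2$.
Over $P_i$ there are two of order $k_i$ if $k_i$ is odd, and one of order
$2k_i+2$ if $k_i$ is even.

\begin{NNths}[Lanneau \cite{La1}]
The map $X\mapsto S$ is a local isomorphism onto a connected component $\Qh$ of
a stratum. Every hyperelliptic component of a stratum of quadratic differentials
arises in this way.
\end{NNths}

The cover has $n_1+n_2$ branch points, where $n_i$ is the odd number equal to
$k_i+2$ or $k_i+3$. So the genus of $S$ is
\begin{equation}\label{eq:genus}
g=\lfloor k_1/2\rfloor+\lfloor k_2/2\rfloor+2.
\end{equation}

We name two kinds of pieces. Each has two boundary saddle connections and two
boundary singularities, both of the order shown in parentheses.
\begin{itemize}
\item $E(b)$, for $b\geq0$, has trivial holonomy and no interior singularity. It
has two boundary circles if $b$ is even and one if $b$ is odd. In particular,
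$E(0)$ is a cylinder.
\item $M_j(a)$, for $a\geq1$ and $j\in\{1,2\}$, has nontrivial holonomy, and its
interior singularities are those over $P_j$. It has two boundary circles if $a$
is odd and one if $a$ is even.
\end{itemize}
To \emph{attach} $E(b)$ to a pair of boundary saddle connections is to glue its
own two boundary saddle connections to that pair. By convention, attaching
$E(-1)$ means gluing the two members of the pair to each other.

\begin{ths}[Boissy]\label{th:hyp}
The configurations that occur in $\Qh$ are exactly the following.
\begin{enumerate}
\item Two saddle connections $\alpha,\beta$ with a single piece, which has
trivial holonomy and no interior singularity. Its boundary circles read
\[
\begin{array}{ll}
(\alpha\alpha)\text{ and }(\beta\beta)&\text{if $k_1,k_2$ are odd},\\
(\alpha\beta)\text{ and }(\alpha\beta)&\text{if $k_1,k_2$ are even},\\
(\alpha\alpha\beta\beta)&\text{otherwise}.
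\end{array}
\]
Along each circle the boundary orders alternate between $k_1+1$ and $k_2+1$. In
the last case, the order at $\alpha\alpha$ and at $\beta\beta$ is the even one.
\item The piece $M_j(a)$ with $E(b)$ attached, where $\{i,j\}=\{1,2\}$,
$a\geq1$, $b\geq-1$ and $a+b=k_i$.
\item A cylinder with two saddle connections on each boundary circle, with
$E(k_1)$ attached to one circle and $E(k_2)$ to the other.
\end{enumerate}
\end{ths}

\begin{lem}\label{lem:lift}
Let $D$ be a disc cut out of $X$ by horizontal saddle connections, and let $a$
be the sum of its boundary orders. Its preimage in $S$ is connected in both of
the following cases.
\begin{itemize}
\item If neither $P_1$ nor $P_2$ is interior to $D$, the preimage has trivial
holonomy. It has two boundary circles if $a$ is even, and one otherwise.
\item If exactly one of them, $P_j$, is interior to $D$ and $a\geq1$, the
preimage has nontrivial holonomy. It has two boundary circles if $a$ is odd, and
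one otherwise.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:GB}, the disc contains $a+2$ branch points in the first case and
$a+n_j$ in the second. This gives the connectedness and the number of boundary
circles. In the first case the branch points are the singularities of odd order,
so the preimage is the holonomy cover of $D$. In the second case, take a curve
that surrounds $P_j$ alone if $k_j$ is odd, and $P_j$ together with one branch
pole if $k_j$ is even. It lifts to a closed curve with nontrivial holonomy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hyp}]
We may assume that both $S$ and $X$ are generic. Let $\gamma$ be the set of
horizontal saddle connections of $X$. An arc joining two branch poles lifts to a
regular closed geodesic. An arc from some $P_i$ to a branch pole lifts to one
saddle connection, and every other element of $\gamma$ lifts to two. These are
all the horizontal saddle connections of $S$. Note also that a loop cannot be
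based at a pole. We go through Lemma \ref{lem:three}, using Lemma \ref{lem:lift}
to identify the pieces.

(i) If $\gamma$ is an arc from $P_1$ to $P_2$, its two lifts meet exactly over
those $P_i$ for which $k_i$ is even. This gives (1). If $\gamma$ is an arc from
$P_i$ to a branch pole, then $k_i\geq0$, and its complement is a disc containing
$P_j$. This gives (2) with $a=k_i+1$ and $b=-1$.

(ii) Here $\gamma$ is a loop at some $P_i$. Let $a$ be the boundary order on the
side containing $P_j$, and $b$ the other one. This gives (2) with $b\geq1$.

(iii) Suppose first that some $P_j$ is not on $\gamma$. Then it lies beyond an
end of the cylinder. That end is a loop at $P_i$, and the only other element of
$\gamma$ joins two branch poles. The loop bounds a disc of boundary order $k_i$
containing $P_j$, and a disc of boundary order $0$. This gives (2) with $b=0$.

Suppose now that $P_1$ and $P_2$ both lie on $\gamma$. They are not both poles,
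so they lie on distinct elements, which bound a cylinder. Any other element is an
end joining two branch poles. By \eqref{eq:GB}, there are $n_i$ branch points on
the side of the core curve that contains $P_i$. As $n_i$ is odd, the cylinder
lifts to a single cylinder, with two saddle connections on each boundary circle.
If $k_i\geq0$, then beyond $P_i$ there is a disc of boundary order $k_i$, which
lifts to $E(k_i)$. If $k_i=-1$, then that end of the cylinder is folded, and its
two lifts are glued to each other. This gives (3).

It remains to realize the list. To \emph{cap with order $b$} a boundary loop of
length $1$ means: to fold it if $b=-1$; to attach a cylinder with folded far end
if $b=0$; and, if $b\geq1$, to attach a model disc of boundary order $b$ whose
tree is a single edge. We build $X$ as follows.
\begin{enumerate}
\item Take the model disc with boundary orders $k_1+1,k_2+1$ whose tree is a
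single edge, and glue its two free sides together.
\item Take the model disc with boundary order $a$ whose tree is a star with
$k_j+2$ edges and center $P_j$, and cap it with order $b$.
\item Take a cylinder of circumference $1$, and cap its ends with orders $k_1$
and $k_2$.
\end{enumerate}
The description of the lifts given above does not depend on genericity, so the
cover $S$ carries a collection with the required configuration. Its elements
have length $1$, and all other horizontal separatrices are longer than $2$. In
each family, the number of elements exceeds by one the number of pieces with
trivial holonomy. Lemmas \ref{lem:count} and \ref{lem:stable} conclude the
proof.
\end{proof}

\section{Configurations for non-hyperelliptic connected components}

\begin{NNths}[Lanneau {\cite[Theorem 1.1]{La2}}]
A stratum of genus $g\geq5$ that has a hyperelliptic component has exactly two
connected components, and the second one is not hyperelliptic.
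\end{NNths}

We first describe the pieces of the surfaces $S$ constructed at the end of
Section \ref{sec:hyp}. Give the folds of the model discs distinct letters. We may
also give them distinct lengths, since the equation for the lengths in a disc
involves the free sides and so forces no two folds to be equal. For a given
model disc, let $w$ be the cyclic word of folds and free sides along the upper
circle. If the tree is the star at $P_j$, the lower circle consists of $k_j+2$
folds, which we treat in the same way; let $v$ be their cyclic word. All words
are read in the boundary orientation.

The midpoint of a fold is a branch point. So the two lifts of a fold are glued
to each other, and form one saddle connection of $S$. The piece over the model
disc is obtained by these gluings from a single cylinder $Z$:
\begin{itemize}
\item If the tree is an edge between two branch poles, the cylinder of the disc
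has two lifts. They are joined along the regular closed geodesic over the tree,
and form a cylinder $Z$ whose two boundary circles both read $w$.
\item If the tree is the star at $P_j$, it carries an odd number $n_j$ of branch
points. The cylinder of the disc lifts to one cylinder $Z$, whose boundary
circles read $ww$ and $vv$.
\end{itemize}

We modify these words by one of two moves. Here $1,2,3,4$ are letters of folds,
and $u$ is a \emph{nonempty} word.
\[
\begin{array}{lll}
(+)&\text{on two circles:}&(1234\,u),\ (1234\,u)\ \longrightarrow\
(1234\,u),\ (3412\,u);\\[3pt]
(-)&\text{on one circle:}&(123\,u\,123\,u)\ \longrightarrow\
(12312\,u\,3\,u).
\end{array}
\]
Each letter keeps its length, so each circle does too. The two occurrences of
the letter of a fold are again glued to each other, reversing the boundary
orientation, and the free sides are glued as before. We obtain a new surface
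$S'$.

\begin{ths}[Boissy]\label{th:nonhyp}
Let $\Q$ be a stratum of genus $g\geq5$ that has a hyperelliptic component. Then
$\Q$ is not connected, and every configuration that occurs in $\Q$ occurs in its
non-hyperelliptic component.
\end{ths}

\begin{proof}
By Lanneau's theorem, it is enough to consider a configuration of Theorem
\ref{th:hyp}. Take its model $S$. The move $(+)$ is available if some piece with
trivial holonomy has a boundary order at least $4$. The move $(-)$ is available
on $M_j(a)$ if $a\geq3$, using $ww$, and also if $k_j\geq2$, using $vv$.

Suppose that no move is available. In families (1) and (3), we then have
$k_1,k_2\leq3$. In family (2), we have $k_j\leq1$ and $k_i=a+b\leq2+3=5$. In both
cases \eqref{eq:genus} gives $g\leq4$. So for $g\geq5$ some move is available,
and the next lemma finishes the proof.
\end{proof}

\begin{lem}\label{lem:move}
After either move, the surface $S'$ lies in the stratum of $S$ but not in $\Qh$,
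and the given configuration occurs in the connected component of $S'$.
\end{lem}

\begin{proof}
\emph{The angles do not change.} The endpoints of the segments on $\partial Z$
are corners of angle $\pi$. To turn around a singularity, one repeatedly passes
from the initial corner of a letter to the final corner of its other occurrence.
A move affects two subwords. Call their corners $x_0,x_1,\dots$ and
$y_0,y_1,\dots$, in order. Starting from $x_0$ and from $y_0$, we find the
following chains.
\[
\begin{array}{c|c|c}
\text{subwords}&\text{from }x_0&\text{from }y_0\\ \hline
1234,\ 1234&x_0\,y_1\,x_2\,y_3\,x_4&y_0\,x_1\,y_2\,x_3\,y_4\\
1234,\ 3412&x_0\,y_3\,x_2\,y_1\,x_4&y_0\,x_3\,y_2\,x_1\,y_4\\ \hline
123,\ 123&x_0\,y_1\,x_2\,y_3&y_0\,x_1\,y_2\,x_3\\
12312,\ 3&x_0\,x_4\,x_2\,y_1&y_0\,x_3\,x_1\,x_5
\end{array}
\]
In every line the two chains exhaust the corners. Before and after $(+)$, each
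chain has five corners and leads from the start of a subword to the end of the
same subword. Before and after $(-)$, each chain has four corners and leads from
the start of a subword to the end of the other one. Hence the interior orders,
the boundary orders and the cyclic sequences of free sides are unchanged.

\emph{The holonomy does not change.} Before and after $(+)$, the two occurrences
of each fold lie on opposite circles of $Z$, and are glued by a translation. So
the piece still has trivial holonomy. For the same reason, a global square root
of the differential on $S'$ would give one on $S$. After $(-)$, the letter $1$
still occurs twice on one circle and is glued by a half-turn, so the piece and
$S'$ have nontrivial holonomy.

Thus $S'$ lies in the stratum of $S$, and its free sides form a collection with
the given configuration. This collection is \^homologous by Lemma
\ref{lem:count}. No length has changed, so Lemma \ref{lem:stable} shows that the
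configuration occurs in the component of $S'$.

\emph{There is no involution.} If $S'$ were in $\Qh$, it would have a nontrivial
orientation-preserving isometry $\tau$ preserving the horizontal direction. Each
of the saddle connections $2$ and $3$ is the only horizontal one of its length,
so $\tau$ preserves both. It cannot fix $2$ pointwise. Therefore it reverses $2$,
and exchanges the two occurrences of this letter on $\partial Z$. But one
occurrence of $2$ is followed by $3$, while the other is followed by the first
letter of $u$, which is not $3$. This is a contradiction.
\end{proof}

\appendix
\section*{Appendix. The bound on the genus is optimal}

Take $(k_1,k_2)=(5,1)$. The stratum $\Q(5,5,1,1)$ has genus four. It is not
connected, by Lemma \ref{lem:move} applied to family (1).

\begin{NNprop}
In $\Q(5,5,1,1)$, the configuration formed by $M_2(2)$ with $E(3)$ attached
occurs only in the hyperelliptic component.
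\end{NNprop}

\begin{proof}
Let $S$ be a generic surface of the stratum with this configuration. Each piece
has one boundary circle, made of two saddle connections. They have the same
length, as one sees by integrating $\sqrt q$ along the boundary of $E(3)$. In
each piece, sew them together into a slit. This gives two closed surfaces with
singularities of orders $(1,1,1,1)$ and $(2,2)$, hence two holomorphic quadratic
differentials in genus two. Every such differential is invariant under the
hyperelliptic involution.

Since $S$ is generic, the slit is the only horizontal saddle connection of each
closed surface. So the involution preserves the slit and exchanges its two
sides. The two involutions therefore fit together into an involution of $S$ that
preserves $q$. The quotient is a union of two discs, that is, a sphere. Such an
involution fixes no zero of odd order, so the quotient lies in
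$\Q(5,1,-1^{10})$ and the cover is branched over the ten poles. Hence
$S\in\Qh$.
\end{proof}

\end{document}
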